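\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\inv{^{-1}}
\newcommand\cW{\mathcal{W}}

\title{\bf Negative closed walks of signed graphs:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a signed graph each edge carries a sign, and a walk is negative when the signs along it multiply to $-$. Naserasr, Sopena and Zaslavsky proved that the possible sets of negative closed walks of a graph are exactly the sets with the exclusive 3-walk property, which combines a parity condition on triples of walks with invariance under rotation.

In this work we prove their theorem with one substitution into the parity condition and one rotation. The same argument describes all sets that satisfy the parity condition alone, and it remains valid when signs are replaced by elements of an abelian group.
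\end{abstract}

\section{Introduction}

Signed graphs go back to Harary \cite{H53}, and their sets of negative cycles were characterized by Zaslavsky \cite{Z81}. Since a homomorphism may send a cycle to a closed walk that is not a cycle, Naserasr, Sopena and Zaslavsky sought a characterization for closed walks. Their answer \cite[Theorem 10]{NSZ} is Theorem~\ref{thm:main} below. The first version of their paper omitted the rotation hypothesis. Szepietowski \cite{Sz} showed that it is needed and gave the corrected statement; an anonymous referee is also credited in \cite{NSZ}. Recently Chen and Naserasr \cite[Theorem 5.1]{CN} obtained an analogue in which the signs are fourth roots of unity.

The proof in \cite{NSZ}, which \cite{Sz} follows, has three stages. Five rules for manipulating closed walks are derived from the hypothesis. The closed walks of a spanning tree are then reduced to trivial walks. Finally, the edges outside the tree are eliminated by induction.

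Here we avoid all three stages. We extend the prescribed signs from closed walks to all walks, in such a way that the parity condition itself says that the extension is multiplicative. This gives, for each vertex, a signature which is correct on the closed walks starting there. One rotation then shows that any of these signatures is correct everywhere.

Section~\ref{sec:terms} fixes the notation. Section~\ref{sec:walks} contains the proof, which uses no earlier result, and two consequences. The last section compares the proof with earlier ones, credits the ideas it borrows, and extends it to other groups.

\section{Terminology and Notation}\label{sec:terms}

\subsection{Graphs}

Graphs may have loops and parallel edges. An \emph{$xy$-walk} is a sequence $W=v_0e_1v_1\cdots e_kv_k$ with $v_0=x$ and $v_k=y$, in which $e_i$ is an edge joining $v_{i-1}$ and $v_i$. If $x=y$, then $W$ is a \emph{closed walk at $x$}. The \emph{trivial walk} at $x$ has $k=0$; it is closed, and we denote it by $x$.

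Reading $W$ backwards gives its \emph{inverse} $W\inv$. If $V$ starts where $U$ ends, then $UV$ is their concatenation, and $(UV)\inv=V\inv U\inv$. Nothing is cancelled in a concatenation: all equalities between walks below are equalities of sequences.

\subsection{Signed graphs}

A \emph{signature} of $G$ is a mapping $\sigma$ from $E(G)$ to the multiplicative group $\{+,-\}$, and $(G,\sigma)$ is a \emph{signed graph}. The \emph{sign} of the walk $W$ above is $\sigma(W)=\sigma(e_1)\cdots\sigma(e_k)$, the empty product being $+$. The walk is \emph{negative} if $\sigma(W)=-$.

A walk and its inverse have the same sign. Hence, for every signature $\sigma$, every closed walk $W$ at $x$ and every walk $P$ ending at $x$,
\begin{equation}\label{eq:twice}
\sigma(PWP\inv)=\sigma(W)=\sigma(WP\inv P).
\end{equation}

\section{Positive and Negative Closed Walks}\label{sec:walks}

Let $\cW$ be a set of closed walks of $G$. For a closed walk $W$, put $f(W)=-$ if $W\in\cW$ and $f(W)=+$ otherwise. The question is whether some signature agrees with $f$ on all closed walks. The following conditions are those of \cite{NSZ}, except that we give a name to the parity condition at a single vertex.

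\begin{definition}[Rotation property]
The set $\cW$ has the \emph{rotation property} if
\begin{equation}\label{eq:rot}
f(PQ)=f(QP)
\end{equation}
whenever $PQ$ is a closed walk.
\end{definition}

\begin{definition}[Exclusive 3-walk property]
The set $\cW$ satisfies the \emph{parity condition at $x$} if
\begin{equation}\label{eq:three}
f(W_1W_2\inv)\,f(W_1W_3\inv)\,f(W_2W_3\inv)=+
\end{equation}
for every vertex $y$ and all $xy$-walks $W_1,W_2,W_3$. Neither the vertices nor the walks need be distinct. The set has the \emph{exclusive 3-walk property} if it has the rotation property and satisfies the parity condition at every vertex.
\end{definition}

In \cite{NSZ} the parity condition is stated both as \eqref{eq:three} and as an equivalent implication.\footnote{The implication is: if $W_1W_2\inv\in\cW$, then exactly one of $W_1W_3\inv$ and $W_2W_3\inv$ is in $\cW$. It clearly follows from \eqref{eq:three}. Conversely, three equal walks give $W_1W_1\inv\notin\cW$, and then $W_3=W_1$ shows that $W_1W_2\inv\in\cW$ implies $W_2W_1\inv\in\cW$. So if any of the three closed walks in \eqref{eq:three} is in $\cW$, we may renumber to make it the first, and exactly two are in $\cW$.}

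\subsection{The characterization}

We begin with the closed walks at one vertex, where rotation plays no part.

\begin{proposition}\label{prop:root}
Let $G$ be connected and let $\cW$ satisfy the parity condition at a vertex $r$. Then some signature $\sigma_r$ of $G$ agrees with $f$ on all closed walks at $r$.
\end{proposition}

\begin{proof}
Choose an $rv$-walk $P_v$ for each vertex $v$, with $P_r$ trivial. For every $xy$-walk $W$ put
\[
s(W)=f(P_xWP_y\inv).
\]
Then $s=f$ on the closed walks at $r$, so it is enough to show that $s$ comes from a signature.

Let $U$ be an $xy$-walk and $V$ a $zy$-walk. For $W_1=P_xU$, $W_2=P_zV$ and $W_3=P_y$, the three closed walks in \eqref{eq:three} are $P_xUV\inv P_z\inv$, $P_xUP_y\inv$ and $P_zVP_y\inv$. Thus
\begin{equation}\label{eq:key}
s(UV\inv)=s(U)\,s(V).
\end{equation}
Taking $U$ and $V$ trivial gives $s(y)=+$. Taking only $U$ trivial then gives $s(V\inv)=s(V)$. So $s$ has the same value on both traversals of an edge $e$; call it $\sigma_r(e)$. When $V$ has the single edge $e$, Equation~\eqref{eq:key} says that appending $e$ to a walk multiplies $s$ by $\sigma_r(e)$. Every walk is built from a trivial walk by appending edges, so $s(W)=\sigma_r(W)$ for all $W$.
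\end{proof}

\begin{theorem}[\cite{NSZ,Sz}]\label{thm:main}
Let $\cW$ be a set of closed walks of a graph $G$. There is a signature of $G$ whose negative closed walks are exactly the members of $\cW$ if and only if $\cW$ has the exclusive 3-walk property.
\end{theorem}

\begin{proof}
Suppose first that $f$ agrees with a signature $\sigma$ on closed walks. Both sides of \eqref{eq:rot} equal $\sigma(P)\sigma(Q)$, and the left side of \eqref{eq:three} is the square of $\sigma(W_1)\sigma(W_2)\sigma(W_3)$. So both conditions hold.

For the converse we may treat each component separately, so let $G$ be connected. Proposition~\ref{prop:root} gives a signature $\sigma_v$ for every vertex $v$. Fix a vertex $r$. Given a closed walk $W$ at any vertex $x$, take an $rx$-walk $P$. The closed walk $PWP\inv$ is at $r$ and its rotation $WP\inv P$ is at $x$. Hence, by \eqref{eq:twice} and \eqref{eq:rot},
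\begin{equation}\label{eq:chain}
\begin{split}
\sigma_r(W)&=\sigma_r(PWP\inv)=f(PWP\inv)\\
&=f(WP\inv P)=\sigma_x(WP\inv P)=\sigma_x(W)=f(W).
\end{split}
\end{equation}
Thus $\sigma_r$ is the required signature.
\end{proof}

\subsection{Systems without rotation}

Szepietowski \cite{Sz} showed that rotation is needed by taking the negative closed walks of a signed graph and discarding those that start at one chosen vertex. This amounts to using the all-positive signature at that vertex and the given signature at the others. Our proof shows that varying the signature with the starting vertex accounts for every counterexample.

\begin{corollary}
Let $G$ be connected. A set $\cW$ satisfies the parity condition at every vertex if and only if there are signatures $\sigma_v$, $v\in V(G)$, such that
\[
\cW=\bigcup_{v\in V(G)}\{W : W \text{ is a closed walk at } v \text{ and } \sigma_v(W)=-\}.
\]
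Such a set has the rotation property if and only if all the $\sigma_v$ have the same negative closed walks.
\end{corollary}

\begin{proof}
The parity condition at $v$ involves only closed walks at $v$. The first claim therefore follows from Proposition~\ref{prop:root} and the easy direction of Theorem~\ref{thm:main}. If the rotation property holds, then \eqref{eq:chain} shows that $\cW$ is the set of negative closed walks of each $\sigma_r$. Conversely, if the $\sigma_v$ share their set of negative closed walks, then that set is $\cW$, and it has the rotation property.
\end{proof}

\subsection{Computing the signature}

Let $G$ be connected, with $n$ vertices and $m$ edges, and suppose that $\cW$ has the exclusive 3-walk property. For an edge $e$ joining $x$ and $y$ the proof gives the formula
\[
\sigma_r(e)=f(P_x\,e\,P_y\inv).
\]
The walks $P_v$ were arbitrary for $v\neq r$, but for computation it is economical to take the paths from $r$ in a spanning tree. If $e$ is a tree edge, say $P_y=P_xe$, then $\sigma_r(e)=s(y)=+$. So $m-n+1$ tests of membership in $\cW$ determine $\sigma_r$. Each edge outside the tree receives the sign of its fundamental cycle, and we recover the signature constructed in \cite{NSZ}.

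\section{Further Discussion}

\subsection{Relation to earlier proofs}

Several ingredients of the proof are borrowed. The closed walks $P_xeP_y\inv$ are the classical generators of the fundamental group of a graph; see \cite[Section 1.A]{Hat}. The rotation in \eqref{eq:chain} is the one used for \cite[Proposition 9(v)]{NSZ}, and a similar one appears in \cite{Sz}. The way we draw consequences from \eqref{eq:key} is that of the one-step subgroup test.

The fundamental group suggests another proof of Theorem~\ref{thm:main}. One shows that $f$ is multiplicative on closed walks at $r$ and is unchanged by deleting a \emph{backtrack}, that is, an edge followed at once by its reverse. One then concatenates the generators along a given walk and cancels the segments $P_y\inv P_y$ that appear between them. Invariance under backtracks is also a step in the argument of Chen and Naserasr \cite{CN}. (We have seen only part of their proof, and compare only this step.)

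Two choices make the present proof shorter than that route and than the proof in \cite{NSZ}.
\begin{enumerate}
\item We define $s$ on all walks and let the three walks of \eqref{eq:three} end at the vertex where $U$ and $V$ meet. No segment $P_y\inv P_y$ is inserted between them, so there is nothing to cancel. We need no reduction of walks, spanning tree or fundamental cycles, and the only induction is the one that builds a walk edge by edge.
\item We apply Proposition~\ref{prop:root} at $x$ as well as at $r$. The detour $P\inv P$ in \eqref{eq:chain} is then evaluated by a signature, where it visibly contributes $+$. So none of the five rules for $f$ in \cite[Proposition 9]{NSZ} has to be established beforehand.
\end{enumerate}

\subsection{Other groups}

Let $\Gamma$ be a group and, to avoid orienting loops, let $G$ be loopless. A \emph{gain function} assigns mutually inverse elements of $\Gamma$ to the two traversals of each edge. The gain of a walk is the ordered product along it. For a mapping $f$ from closed walks to $\Gamma$, replace \eqref{eq:three} by
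\begin{equation}\label{eq:gain}
f(W_1W_2\inv)\,f(W_2W_3\inv)=f(W_1W_3\inv),
\end{equation}
which the gains of closed walks always satisfy.

The substitution in Proposition~\ref{prop:root} now gives $s(UV\inv)s(V)=s(U)$. As before, this yields $s(y)=1$, then $s(V\inv)=s(V)\inv$, and then $s(UV\inv)=s(U)s(V\inv)$. So the proposition holds for every group, with a gain function in place of a signature. If $\Gamma$ is abelian, gains also satisfy \eqref{eq:twice} and \eqref{eq:rot}, and \eqref{eq:chain} is unchanged. Hence, for abelian $\Gamma$, the mapping $f$ comes from a gain function if and only if it satisfies \eqref{eq:rot} and \eqref{eq:gain}. The group $\Gamma=\{\pm1,\pm i\}$ is the case considered in \cite{CN}.

\end{document}
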